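\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\via}{via}
\DeclareMathOperator{\layer}{layer}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Inapproximability of the A Priori Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We prove that the asymmetric a priori traveling salesman problem
  with independent activations has no constant factor approximation
  unless $\mathrm{P} = \mathrm{NP}$, and that it is hard to
  approximate to within $\Omega(\log \log n)$ under slightly
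  superpolynomial randomized reductions.  For the symmetric problem we
  rule out a factor $2-\epsilon$, assuming the Exponential Time
  Hypothesis.  The previous hardness factors for both problems were
  the constants close to $1$ inherited from the ordinary traveling
  salesman problem.
\end{abstract}

\section{Introduction}

Let $V$ be a set of $n$ \emph{clients}, with nonnegative distances
satisfying the triangle inequality
$$
d(u,w) \le d(u,v) + d(v,w).
$$
Each client $v$ is \emph{active} with a known probability $p_v$,
independently of all others.  In the \emph{a priori traveling salesman
  problem} we must fix a tour $T$ through all of $V$ before learning
the set $S$ of active clients.  The salesman then follows the tour
$T[S]$ obtained from $T$ by skipping the inactive clients, and the
goal is to minimize the expected length
$$
\cost(T) = \E_S\big[\len(T[S])\big].
$$
The problem was introduced by Jaillet \cite{jaillet} and is a basic
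model of routing under uncertainty (see also \cite{bjo}).  It is
called \emph{symmetric} if $d(u,v) = d(v,u)$ for all $u,v$, and
\emph{asymmetric} if this is not required.

For the symmetric problem, constant factor approximations were found
by Garg, Gupta, Leonardi and Sankowski \cite{ggls} and by Shmoys and
Talwar \cite{shmoystalwar}, the latter with ratio $4$.  The best ratio
we know of is $3.1$, achieved by a randomized algorithm of Blauth,
Neuwohner, Puhlmann and Vygen \cite{bnpv}.

The asymmetric problem is much less understood.  Christalla, Puhlmann
and Traub \cite{cpt} showed that the best a priori tour can be
polynomially more expensive than a tour chosen after seeing $S$.
Nevertheless, they obtained a polylogarithmic approximation in
randomized quasi-polynomial time.  When all $p_v = 1$ we have the
ordinary asymmetric TSP, for which Svensson, Tarnawski and V\'egh
\cite{stv} gave a constant factor approximation.  This leaves a
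natural question: does the constant factor survive random activations,
as it does in the symmetric case?

To our knowledge, the only hardness known for either problem comes
from the case $p_v = 1$, where the known factors are close to $1$
(see e.g.\ \cite{kls}, which gives $123/122$ in the symmetric and
$75/74$ in the asymmetric case).  Stronger lower bounds are known when
the activations may be \emph{correlated}, with the distribution of $S$
given as a black box \cite{gkss} or as a list of scenarios
\cite{scenario}.  These bounds do not carry over to independent
activations.

\subsection{Our Results}

Our main result answers the question above in the negative.

\begin{theorem}
  \label{thm:asym}
  It is NP-hard to approximate asymmetric a priori TSP to within any
  constant factor.  Furthermore, there is a constant $c > 0$ such that
  no polynomial time algorithm achieves a factor $c \log \log n$,
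  unless $\mathrm{NP} \subseteq \mathrm{BPTIME}(n^{O(\log\log\log n)})$.
\end{theorem}

For the symmetric problem we assume the \emph{Exponential Time
  Hypothesis} (ETH) \cite{eth}, which says that 3SAT requires time
exponential in the number of variables.

\begin{theorem}
  \label{thm:sym}
  Assuming ETH, for every $\epsilon > 0$ there is no polynomial time
  $(2-\epsilon)$-approximation algorithm for symmetric a priori TSP,
  even if all distances between distinct clients are $1$ or $2$.
\end{theorem}

Both theorems hold when all clients have the same activation
probability.  They show that in each case the a priori problem is
strictly harder to approximate than its deterministic counterpart, by
\cite{stv} and by the $3/2$-approximation of Christofides
\cite{christofides}, respectively.

For distances $1$ and $2$ Theorem~\ref{thm:sym} is tight, since there
\emph{every} tour is a $2$-approximation.  For general distances we do
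not determine the exact ratios.  There remains a gap between $2$ and
$3.1$ in the symmetric case, and a gap between $\log\log n$ and the
polylogarithmic ratio of \cite{cpt} in the asymmetric case.

\subsection{Our Approach}

When the activation probability $p$ is small, it is not enough for a
client to be close to its successor on the tour.  It has to be close
to most of the next $1/p$ clients.  A good tour therefore divides the
clients into large coherent groups, and this lets us encode covering
problems.

For Theorem~\ref{thm:asym} we start from Set Cover.  Think of the
elements as clients and of each set as a one-way \emph{line} running
through its elements.  A small cover gives a cheap tour, which
traverses the chosen lines one after the other.  The difficulty is in
the converse.  On any given day the salesman only has to reach the
active clients, and these are so few that covering them is easy.

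We get around this by showing that the route through the active
clients must pass through almost all the \emph{inactive} clients as
well.  Suppose that $v$ is inactive and lies between the consecutive
active clients $u$ and $w$ on the tour.  By independence, $u$ and $w$
have the same distribution as they would have had if $v$ had been
active.  So if the tour is cheap, there is usually a short path from
$u$ via $v$ to $w$.  We arrange that short paths are unique, by making
the distances come from an acyclic digraph and giving the incidence
graph of clients and lines large girth.  The salesman then passes $v$
on his way from $u$ to $w$.  Thus the lines used on one random day
form a small approximate cover.

Several of the tools are classical.  The covering instances are those
of Lund and Yannakakis \cite{ly}.  Large girth is obtained by the
deletion method of Erd\H{o}s \cite{erdos}, in a way similar to its use
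for constraint satisfaction by Feder and Vardi \cite{fv}.  Using girth
to exclude unintended paths is familiar from hardness proofs in
network design, e.g.\ that of Andrews \cite{andrews}.

For Theorem~\ref{thm:sym} the groups are cliques in the graph of pairs
at distance $1$.  We start from Manurangsi's hardness result for
Densest $k$-Subgraph \cite{manurangsi}.  That result provides only one
clique, so we overlay many copies of the graph in such a way that the
copies of the clique cover all clients evenly, while no new dense
subgraph appears.

\subsection{Organization}

Section~\ref{sect:notation} collects facts about tours and about
graphs of large girth.  Section~\ref{sect:hardness} states the two
hard problems that we reduce from.  The reductions are given and
analyzed in Section~\ref{sect:construction}, and in
Section~\ref{sect:concrete} we choose their parameters to obtain
Theorems~\ref{thm:asym} and~\ref{thm:sym}.

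\section{Notation and Background}
\label{sect:notation}

We write $[M] = \{1, \ldots, M\}$.  Logarithms are to base $2$.

\subsection{Tours}

From now on all clients have the same activation probability $p > 0$,
and $S$ denotes the random set of active clients.  A tour $T$ is a
cyclic order $v_1, \ldots, v_n$ of $V$, with indices taken modulo $n$.
A \emph{step} of $T[S]$ is a pair $(u,w)$ of distinct clients of $S$
such that $w$ is the first client of $S$ after $u$.  The length
$\len(T[S])$ is the sum of $d(u,w)$ over all steps, and is $0$ if
$|S| \le 1$.  Hence
\begin{equation}
  \label{eqn:cost}
  \cost(T) = \sum_{i=1}^{n} \sum_{j=1}^{n-1} p^2 (1-p)^{j-1}\, d(v_i, v_{i+j}).
\end{equation}
In particular the cost of a tour can be computed in polynomial time.

For a client $v$, active or not, let $v^-$ and $v^+$ be the nearest
clients of $S \setminus \{v\}$ before and after $v$ on $T$.  We define
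$$
\via(v) = d(v^-, v) + d(v, v^+),
$$
with $\via(v) = 0$ if $S \setminus \{v\}$ is empty.

\begin{lemma}
  \label{lemma:via}
  For every tour $T$ we have $\sum_{v \in V} \E[\via(v)] = 2\cost(T)/p$.
\end{lemma}

\begin{proof}
  Every step has two ends, so $\sum_{v \in S} \via(v) = 2\len(T[S])$.
  The value $\via(v)$ depends only on $S \setminus \{v\}$, which is
  independent of the event $v \in S$.  Taking expectations gives
  $\sum_v p \E[\via(v)] = 2 \cost(T)$.
\end{proof}

\subsection{Girth}

The \emph{girth} of a multigraph is the length of its shortest cycle,
where two parallel edges form a cycle of length $2$.  A walk is
\emph{non-backtracking} if it never uses the same edge twice in
succession.  In a forest, such a walk is determined by its first and
last vertex.  Consequently, if two different non-backtracking walks
have the same first and last vertex, then their union contains a
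cycle, and the girth is at most the sum of their lengths.  As a
special case, the girth is at most the length of any nontrivial closed
non-backtracking walk.

Given a list of tuples in $[M]^f$, its \emph{incidence graph} is the
bipartite multigraph with one vertex for each entry of the list, one
vertex for each element of $[M]$, and an edge from the tuple $z$ to
$z_j$ for each $j \in [f]$.  We need lists that look random to all
product sets and yet have no short cycles.

\begin{lemma}
  \label{lemma:template}
  Let $f, Q, g$ be positive integers and $0 < \eta \le 1$.  Put
  $$
  K = \lceil 16 f/\eta^2 \rceil, \qquad
  M = \lceil 80 (QKf^2)^g/\eta \rceil, \qquad m = KM.
  $$
  There are lists $P_1, \ldots, P_Q$, each consisting of at most $m$
  tuples in $[M]^f$, such that:
  \begin{enumerate}
  \item[(a)] The incidence graph of the concatenation of $P_1, \ldots,
    P_Q$ has girth larger than $2g$.
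  \item[(b)] For every $c \in [Q]$ and all $A_1, \ldots, A_f \subseteq
    [M]$, the number of tuples of $P_c$ in $A_1 \times \cdots \times
    A_f$ is at least
    $$
    m \Bigg( \prod_{j=1}^f \frac{|A_j|}{M} - \frac{\eta}{2} \Bigg).
    $$
  \end{enumerate}
  A randomized algorithm running in time polynomial in $M$ outputs
  such lists with probability at least $3/4$.
\end{lemma}

\begin{proof}
  Let each list consist of $m$ independent uniform tuples.  Fix $c$
  and $A_1, \ldots, A_f$.  By Hoeffding's inequality, the count in (b)
  falls more than $\eta m/4$ below its mean with probability at most
  $e^{-m\eta^2/8} \le e^{-2fM}$.  There are $Q 2^{fM}$ choices of $c$
  and the sets, so with probability at least $9/10$ this happens for
  none of them.

  A cycle of length $2\ell$ is specified by $\ell$ different list
  entries and two different positions in each.  It is present if
  $\ell$ disjoint pairs of coordinates agree, which has probability
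  $M^{-\ell}$.  The expected number of cycles of length at most $2g$
  is therefore at most
  $$
  \sum_{\ell=1}^g (Qmf^2/M)^\ell \le 2 (QKf^2)^g \le \eta M/40.
  $$
  By Markov's inequality there are at most $\eta m/4$ of them, with
  probability at least $9/10$.  As long as such a cycle remains, find
  one by breadth-first search and delete one of its tuples.  Then (a)
  holds.  If both of the above events occur, we delete at most $\eta
  m/4$ tuples and (b) holds too.
\end{proof}

In the symmetric case we instead use an explicit construction, the
graph $D(5,q)$ of Lazebnik and Ustimenko.

\begin{theorem}[\cite{lu}]
  \label{thm:lu}
  For every prime $q$ there is a $q$-regular bipartite graph with
  $q^5$ vertices on each side and girth at least $10$.  It can be
  constructed in time polynomial in $q$.
\end{theorem}

\section{Hardness of Covering and of Dense Subgraphs}
\label{sect:hardness}

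It is convenient to phrase Set Cover as vertex cover in a hypergraph
$(U,E)$, where $E$ is a multiset of nonempty subsets of $U$.  We need
a form of soundness that applies to random vertex sets and bounds the
fraction of uncovered edges from below.

\begin{theorem}
  \label{thm:cover}
  There are integer functions $f(t) = t^{O(1)}$ and $D(t) =
  2^{t^{O(1)}}$ with the following property.  Given an integer $t \ge
  2$ and a 3SAT formula of size $s$, one can compute in time
  $s^{O(\log t)} 2^{t^{O(1)}}$ a hypergraph $(U,E)$ and a positive
  integer $k \le |E|$.  All edges have size at most $f(t)$, all
  vertices have degree at most $D(t)$, and:
  \begin{description}
  \item[Yes:] If the formula is satisfiable, some set of $k$ vertices
    meets every edge.
  \item[No:] Otherwise, every $x \in [0,1]^U$ with $\sum_u x_u \le tk$
    satisfies
    $$
    \frac{1}{|E|} \sum_{e \in E} \prod_{u \in e} (1-x_u) \ge 2^{-4t-2}.
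    $$
  \end{description}
\end{theorem}

This is a routine variant of the reduction of Lund and Yannakakis
\cite{ly}, and we prove it in Appendix~\ref{sect:coverproof}.

For the symmetric case we use the following theorem of Manurangsi.  He
proves it with $\delta$ tending to $0$ at an almost polynomial rate in
the size of the graph, but constant $\delta$ is enough for us.

\begin{theorem}[\cite{manurangsi}]
  \label{thm:dks}
  Assume ETH and let $\delta > 0$.  No polynomial time algorithm can,
  given a graph $G$ and an integer $k \le |V(G)|$, distinguish between
  the cases:
  \begin{description}
  \item[Yes:] $G$ has a clique of size $k$.
  \item[No:] Every set of $k$ vertices of $G$ spans at most $\delta
    \binom{k}{2}$ edges.
  \end{description}
\end{theorem}

We may assume that $k$ exceeds any given constant, since smaller $k$
can be handled by exhaustive search.

\section{The Construction}
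\label{sect:construction}

\subsection{The Asymmetric Case}
\label{sect:asym}

Fix $t \ge 2$, and let $(U,E)$, $k$, $f = f(t)$ and $D = D(t)$ be as
in Theorem~\ref{thm:cover}.  Order the vertices within each edge
arbitrarily.  An edge meets fewer than $fD$ other edges, so we can
greedily find a coloring $\chi: E \rightarrow [fD]$ in which
intersecting edges have different colors.  Put
$$
\eta = 2^{-4t-2}, \qquad \Delta = 16t/\eta.
$$
The integer $\Delta$ will be both the number of layers of the instance
and its largest distance.  Apply Lemma~\ref{lemma:template} with $f$,
$\eta$, $Q = \Delta f D$ and $g = 2\Delta$.  This gives numbers $K$,
$M$, $m$ and lists, which we index as $P_{b,c}$ with $b \in [\Delta]$
and $c \in [fD]$.

\begin{definition}
  A \emph{line} is a pair $(u,i) \in U \times [M]$.  A \emph{client}
  is a triple $v = (b,e,z)$, where $b \in [\Delta]$, $e \in E$, and
  $z$ is an entry of $P_{b,\chi(e)}$.  We write $\layer(v) = b$.  If
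  $e = (u_1, \ldots, u_r)$, then $v$ \emph{lies on} the lines
  $(u_1,z_1), \ldots, (u_r,z_r)$.
\end{definition}

\begin{lemma}
  \label{lemma:girth}
  The bipartite graph joining each client to the lines that it lies on
  has girth larger than $4\Delta$.
\end{lemma}

\begin{proof}
  Map the client $(b,e,z)$ to the list entry $z$, and the line $(u,i)$
  to $i$.  This is a homomorphism into the incidence graph of the
  lists.  We claim that it is injective on the neighbors of each
  vertex.  For a client, this holds because the coordinates of $z$ are
  distinct by Lemma~\ref{lemma:template}(a).  For a line $(u,i)$,
  suppose that two of its clients $(b,e,z)$ and $(b',e',z')$ map to
  the same list entry.  An entry belongs to only one list, so $b = b'$
  and $\chi(e) = \chi(e')$.  Both edges contain $u$, so $e = e'$ and
  the two clients are equal.

  A cycle therefore maps to a closed non-backtracking walk of the same
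  length, and this length exceeds $2g = 4\Delta$.
\end{proof}

In particular, two clients lie on at most one common line.  We can now
define the distances.

\begin{definition}
  Fix a linear order $\prec$ on the clients in which lower layers come
  first.  Whenever $v \prec w$ lie on a common line, there is an
  \emph{arc} $v \rightarrow w$ on that line.  The arc \emph{touches}
  the layers $\layer(v), \ldots, \layer(w)$, and its length is the
  number of layers that it touches,
  $$
  1 + \layer(w) - \layer(v).
  $$
  Let $d(v,w)$ be the minimum of $\Delta$ and the length of a shortest
  directed path from $v$ to $w$ (so that $d(v,w) = \Delta$ if there is
  no such path).
\end{definition}

Shortest path distances satisfy the triangle inequality, and
truncating at $\Delta$ preserves it.  To complete the instance, put
$$
N = kM, \qquad n_1 = |E| m, \qquad p = \frac{N}{n_1} = \frac{k}{K|E|} \le 1.
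$$
Each layer has at most $n_1$ clients.  By
Lemma~\ref{lemma:template}(b) with all $A_j = [M]$, it has at least
$n_1/2$.  Hence the total number $n$ of clients satisfies
\begin{equation}
  \label{eqn:mass}
  N\Delta/2 \le pn \le N\Delta.
\end{equation}

\begin{lemma}
  \label{lemma:asymyes}
  In the \textbf{Yes} case there is a tour of cost at most $3N\Delta$.
\end{lemma}

\begin{proof}
  Let $C$ be a vertex cover of size $k$.  Every client lies on one of
  the $N$ lines in $C \times [M]$, and we assign it to one such line.
  The tour visits the resulting groups one after the other, each in
  the order $\prec$.

  Fix $S$.  At most $N$ steps start at the last active client of a
  group, and each of them costs at most $\Delta$.  Every other step is
  an arc.  Within a group, the layer differences of these arcs add up
  to less than $\Delta$.  Thus $\len(T[S]) \le N\Delta + |S| +
  N\Delta$, and $\E[|S|] \le N\Delta$ by (\ref{eqn:mass}).
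\end{proof}

We turn to the soundness.  Fix any tour $T$ and any set $S$.  For each
step $(u,w)$ of $T[S]$ with $d(u,w) < \Delta$, choose a shortest
directed path from $u$ to $w$.  For $b \in [\Delta]$, let $X_b$ be the
set of lines of those arcs of the chosen paths that touch layer $b$.
By the definition of the arc lengths,
\begin{equation}
  \label{eqn:lines}
  \sum_{b=1}^{\Delta} |X_b| \le \len(T[S]).
\end{equation}
Say that a client $v$ is \emph{covered} if it lies on a line in
$X_{\layer(v)}$.  The next lemma is the key to the reduction.  Note
that it applies also to inactive clients.

\begin{lemma}
  \label{lemma:covered}
  If $S \setminus \{v\} \ne \emptyset$ and $\via(v) < \Delta$, then
  $v$ is covered.
\end{lemma}

\begin{proof}
  If $v \in S$, then $(v^-,v)$ is a step with $d(v^-,v) < \Delta$, and
  the last arc of its chosen path covers $v$.

  Suppose that $v \notin S$.  Since $\via(v) < \Delta$, there is a
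  directed path $R$ of length less than $\Delta$ from $v^-$ through
  $v$ to $v^+$.  In particular $v^- \prec v \prec v^+$.  So
  $(v^-,v^+)$ is a step with $d(v^-,v^+) < \Delta$.  Let $R'$ be its
  chosen path.

  We \emph{reduce} a directed path by replacing each maximal run of
  consecutive arcs on the same line by a single arc.  Listing the
  clients and lines of a reduced path alternately gives a
  non-backtracking walk in the graph of Lemma~\ref{lemma:girth}, since
  consecutive clients differ and consecutive lines differ.  Both $R$
  and $R'$ have fewer than $\Delta$ arcs, so their walks have length
  less than $2\Delta$.  The two walks have the same ends, and by
  Lemma~\ref{lemma:girth} they must be equal.

  As $v$ is on $R$, the common reduced path has an arc $x \rightarrow
  y$, on a line $\ell$, such that $v$ lies on $\ell$ and $x \preceq v
  \preceq y$.  In $R'$ this arc corresponds to a run of arcs on $\ell$
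  leading from $x$ to $y$.  One of them touches the layer of $v$, and
  so $\ell \in X_{\layer(v)}$.
\end{proof}

\begin{lemma}
  \label{lemma:asymno}
  In the \textbf{No} case every tour has cost more than $tN\Delta/2$.
\end{lemma}

\begin{proof}
  Suppose that $\cost(T) \le tN\Delta/2$.  Let $Z$ be the number of
  clients that are not covered, which is a function of the random set
  $S$.  We estimate $\E[Z]$ in two ways.

  By (\ref{eqn:mass}) and $N \ge 4$ we have $p(n-1) \ge \Delta$.  So
  for each $v$, the set $S \setminus \{v\}$ is empty with probability
  at most $e^{-\Delta} \le 1/\Delta$.  Using
  Lemma~\ref{lemma:covered}, Markov's inequality and
  Lemma~\ref{lemma:via}, we get
  \begin{equation}
    \label{eqn:upper}
    \E[Z] \le \frac{n}{\Delta} + \sum_{v} \frac{\E[\via(v)]}{\Delta}
    = \frac{n}{\Delta} + \frac{2\cost(T)}{p\Delta}
    \le n_1 + \frac{tN}{p} = (t+1) n_1.
  \end{equation}

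  For the other direction, fix $S$ and a layer $b$ with $|X_b| \le
  tN$.  For $u \in U$, let $x_u$ be the fraction of $i \in [M]$ with
  $(u,i) \in X_b$.  Then $\sum_u x_u \le tk$.  Given an edge $e =
  (u_1, \ldots, u_r)$, let $A_j = \{\,i : (u_j,i) \notin X_b\,\}$ for
  $j \le r$, and $A_j = [M]$ for $r < j \le f$.  The client $(b,e,z)$
  is uncovered precisely when $z \in A_1 \times \cdots \times A_f$.
  By Lemma~\ref{lemma:template}(b) and the \textbf{No} case of
  Theorem~\ref{thm:cover}, the number of uncovered clients in layer
  $b$ is at least
  $$
  m \sum_{e \in E} \Bigg( \prod_{u \in e} (1-x_u) - \frac{\eta}{2} \Bigg)
  \ge \frac{\eta n_1}{2}.
  $$

  Now let $S$ be random and let $b \in [\Delta]$ be uniform.  By
  (\ref{eqn:lines}) we have $\E[|X_b|] \le tN/2$, so $|X_b| \le tN$
  with probability at least $1/2$.  It follows that
  $$
  \E[Z] \ge \frac{\Delta}{2} \cdot \frac{\eta n_1}{2} = 4t n_1,
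  $$
  which contradicts (\ref{eqn:upper}).
\end{proof}

\subsection{The Symmetric Case}
\label{sect:sym}

Fix an integer $L \ge 10$ and put $\theta = L^{-2}$.  Let $(G,k)$ be
an instance from Theorem~\ref{thm:dks} with $\delta = \theta^3$ and $k
\ge 4/\theta^4$.  Add isolated vertices to $G$, at most doubling its
size, until the number of vertices is a prime $q$.  In the \textbf{No}
case, every set of at most $k$ vertices still spans at most $\theta^3
k^2/2$ edges.

Take the bipartite graph of Theorem~\ref{thm:lu}.  The $n = q^5$
vertices on one side are our clients.  The $n$ vertices on the other
side are called \emph{blocks}, and we identify a block with its set of
$q$ neighbors.  By K\H{o}nig's theorem the graph splits into $q$
perfect matchings, which can be found in polynomial time.  Index these
matchings by the vertices of $G$.  The \emph{role} of a client in a
block containing it is the index of the matching that joins them.
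Thus each role occurs once in each block, and each client has each
role in exactly one block.

\begin{definition}
  Let $\Gamma$ be the graph in which two clients are adjacent if they
  lie in a common block and their roles in it are adjacent in $G$.
  Two distinct clients are at distance $1$ if they are adjacent in
  $\Gamma$, and at distance $2$ otherwise.  The activation probability
  is $p = L/k$.
\end{definition}

Two blocks share at most one client, so each block induces a copy of
$G$ in $\Gamma$.

\begin{lemma}
  \label{lemma:symyes}
  In the \textbf{Yes} case there is a tour of cost at most
  $(1+2/\sqrt{L})\,pn$.
\end{lemma}

\begin{proof}
  The copies of a fixed $k$-clique of $G$ give $n$ cliques in
  $\Gamma$, and each client is in exactly $k$ of them.  As long as one
  of these cliques contains at least $k/\sqrt{L}$ clients that are not
  yet in a group, make these clients a new group.  This produces at
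  most $n\sqrt{L}/k = pn/\sqrt{L}$ groups.  Let $W$ be the set of
  clients left over.  Counting incidences between $W$ and the cliques
  gives $k|W| \le nk/\sqrt{L}$, so $|W| \le n/\sqrt{L}$.

  Visit the groups one after the other, and then $W$.  A step can have
  length $2$ only if it starts in $W$ or at the last active client of
  a group.  The expected number of such steps is at most
  $2pn/\sqrt{L}$, and the expected number of all steps is at most
  $pn$.
\end{proof}

For the soundness, we first check that overlaying the copies of $G$
has created no dense subgraph.

\begin{lemma}
  \label{lemma:sparse}
  In the \textbf{No} case every set $Y$ of $k$ clients spans at most
  $2\theta k^2$ edges of $\Gamma$.
\end{lemma}

\begin{proof}
  Call a block \emph{big} if it contains more than $\theta^2 k$
  clients of $Y$.  There are fewer than $r = 2/\theta^2$ big blocks,
  since $r$ of them would together contain more than $r\theta^2 k -
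  r^2/2 \ge k$ clients of $Y$.  Hence the big blocks account for at
  most $r \cdot \theta^3 k^2/2 = \theta k^2$ edges within $Y$.

  Let $\Gamma'$ be the graph on $Y$ formed by the remaining edges.  We
  claim that two distinct clients $x,y$ have at most $\theta^2 k$
  common neighbors in $\Gamma'$.  If they share no block, they have at
  most one, because the bipartite graph has no cycle of length at most
  $8$.  If they share a block, then all their common neighbors lie in
  that block, because there is no cycle of length at most $6$.  In
  this case there are none in $\Gamma'$ if the block is big, and at
  most $\theta^2 k$ if it is not.

  By Cauchy--Schwarz, the number $e'$ of edges of $\Gamma'$ satisfies
  $$
  (2e')^2 \le k \sum_{z \in Y} \deg_{\Gamma'}(z)^2
  \le k \left( k^2 \cdot \theta^2 k + k^2 \right) \le 2\theta^2 k^4.
  $$
  So $e' \le \theta k^2$, and the lemma follows.
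\end{proof}

\begin{lemma}
  \label{lemma:symno}
  In the \textbf{No} case every tour has cost at least $(2-9/L)\,pn$.
\end{lemma}

\begin{proof}
  Let the tour be $v_1, \ldots, v_n$.  We bound the expected number of
  steps $(v_i,v_{i+j})$ of length $1$.

  A pair with $j \le k/2$ lies in at least $k/2$ of the $n$ windows of
  $k$ consecutive clients.  By Lemma~\ref{lemma:sparse}, at most
  $4\theta nk$ such pairs are adjacent in $\Gamma$.  Each is a step
  with probability at most $p^2$, so they contribute at most $4\theta
  nkp^2 = 4pn/L$.

  A step with $j > k/2$ requires that $v_i$ is active and that the
  next $\lfloor k/2 \rfloor$ clients are not.  The expected number of
  such steps is at most $pn(1-p)^{k/3} \le pn\, e^{-L/3} \le 3pn/L$.

  There are always at least $|S|-1$ steps, so $\cost(T) \ge 2(pn-1) -
  7pn/L$.  Since $pn \ge L$, this is at least $(2-9/L)\,pn$.
\end{proof}

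\section{Concrete Bounds}
\label{sect:concrete}

\subsection{Asymmetric Distances}

By Lemmas~\ref{lemma:asymyes} and~\ref{lemma:asymno}, a
$t/6$-approximation for the instance of Section~\ref{sect:asym}
returns a tour of cost at most $tN\Delta/2$ if and only if the formula
is satisfiable.  This can be tested using (\ref{eqn:cost}).  It
remains to bound the time needed to build the instance.

Suppose first that $t$ is a constant.  The parameters given to
Lemma~\ref{lemma:template} depend only on $t$, so one fixed family of
lists serves for all formulas and can be built into the reduction.
The reduction is then deterministic and runs in polynomial time.  As
$t$ is arbitrary, this proves the first part of
Theorem~\ref{thm:asym}.

Next we let $t$ grow.  We have $g = 2\Delta = t\, 2^{4t+7}$ and
$\log(QKf^2/\eta) = t^{O(1)}$, so $\log M \le 2^{5t}$ for large $t$.
For a formula of large size $s$, take
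$$
t = \left\lfloor \tfrac{1}{5} \log\log s \right\rfloor.
$$
Then $M \le s$, and the factors $2^{t^{O(1)}}$ are also at most $s$.
We generate the lists by the randomized algorithm of
Lemma~\ref{lemma:template}, which succeeds with probability at least
$3/4$.  The running time and the number $n$ of clients are both
$s^{O(\log t)} = s^{O(\log\log\log s)}$.  In particular $\log\log n
\le 11t$ for large $s$, so a ratio of $\frac{1}{66}\log\log n$ is at
most $t/6$.  A polynomial time algorithm with this ratio would decide
3SAT with bounded error in time $s^{O(\log\log\log s)}$.  This
completes the proof of Theorem~\ref{thm:asym}.

\subsection{Symmetric Distances}

For fixed $L$, the reduction of Section~\ref{sect:sym} is
deterministic and runs in polynomial time.  By
Lemmas~\ref{lemma:symyes} and~\ref{lemma:symno}, any approximation
ratio smaller than
$$
\frac{2-9/L}{1+2/\sqrt{L}}
$$
suffices to distinguish the two cases of Theorem~\ref{thm:dks}.  This
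quantity tends to $2$ as $L$ grows, which proves
Theorem~\ref{thm:sym}.

Finally, the problem is sometimes stated with a \emph{depot}, i.e., a
client that is always active.  Both theorems hold for that version as
well.  In the asymmetric instance, add a depot at distance $\Delta$ to
and from every client.  This raises the optimum by an amount between
$0$ and $2\Delta$, which is negligible compared to $N\Delta$.  In the
symmetric instance, add a depot at distance $2$ from every client.
This raises the optimum by an amount between $0$ and $4 \le 4pn/L$.

\appendix

\section{Proof of Theorem~\ref{thm:cover}}
\label{sect:coverproof}

\subsection{Background: Label Cover}

A \emph{Label Cover} instance consists of a bipartite graph with sides
$A$ and $B$, alphabets $\Sigma_A$ and $\Sigma_B$, and a map $\pi_{ab}:
\Sigma_A \rightarrow \Sigma_B$ for each edge $(a,b)$.  A labeling
$\lambda$ of the vertices \emph{satisfies} the edge if
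$\pi_{ab}(\lambda(a)) = \lambda(b)$.  The \emph{value} of the instance
is the largest fraction of edges satisfied by a labeling.

The next theorem is the standard consequence of the PCP theorem
\cite{as,almss} and parallel repetition \cite{raz}, applied to
formulas in which each variable occurs exactly five times
\cite{feige}.

\begin{theorem}
  \label{thm:labelcover}
  Given $0 < \gamma \le 1/2$ and a 3SAT formula of size $s$, one can
  compute in time $s^{O(\log(1/\gamma))}$ a Label Cover instance on a
  biregular graph, with degrees and alphabet sizes at most
  $\gamma^{-O(1)}$.  Its value is $1$ if the formula is satisfiable,
  and at most $\gamma$ otherwise.
\end{theorem}

We may also assume that $|A| = |B|$.  Indeed, if the degrees are $d_A$
and $d_B$, replace each vertex of $A$ by $d_A$ copies, each vertex of
$B$ by $d_B$ copies, and each edge by all edges between copies of its
ends.  The new graph is $d_A d_B$-regular.  The value is unchanged,
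since a labeling of the new instance can be turned into one of the
old, with the same expected value, by picking a random copy of each
vertex.

\subsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
  Apply Theorem~\ref{thm:labelcover} with $\gamma = 1/(16t^2)$.  Let
  $U = (A \times \Sigma_A) \cup (B \times \Sigma_B)$ and $k = |A| +
  |B|$.  For each edge $(a,b)$ and each subset $F \subseteq \Sigma_B$,
  the hypergraph has the edge
  $$
  e_{a,b,F} = \{\,(a,\sigma) : \pi_{ab}(\sigma) \in F\,\}
  \cup \{\,(b,\tau) : \tau \notin F\,\}.
  $$
  These sets are nonempty, and there are at least $2|A| = k$ of them.
  Their sizes are $t^{O(1)}$, the degrees are $2^{t^{O(1)}}$, and the
  running time is as claimed.

  If $\lambda$ satisfies every edge, then the $k$ vertices
  $(v,\lambda(v))$ form a cover: the edge $e_{a,b,F}$ contains
  $(a,\lambda(a))$ if $\lambda(b) \in F$, and $(b,\lambda(b))$
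  otherwise.

  Now suppose that the value is at most $\gamma$, and let $x \in
  [0,1]^U$ have $\sum_u x_u \le tk$.  Let $X$ contain each $u \in U$
  independently with probability $x_u$.  The quantity to be bounded is
  the probability that $X$ is disjoint from a uniformly random
  $e_{a,b,F}$.  Let $\Lambda_v$ be the set of labels $\sigma$ with
  $(v,\sigma) \in X$.  Call an edge $(a,b)$ \emph{light} if
  $|\Lambda_a| + |\Lambda_b| \le 4t$, and \emph{consistent} if
  $\pi_{ab}(\Lambda_a) \cap \Lambda_b \ne \emptyset$.

  By regularity, the expectation of $|\Lambda_a| + |\Lambda_b|$ over
  $X$ and a random edge is $\sum_u x_u/|A| \le 2t$.  So the edge is
  light with probability at least $1/2$.  Next fix $X$, and give each
  vertex $v$ an independent uniform label from $\Lambda_v$ (an
  arbitrary label if $\Lambda_v$ is empty).  A light and consistent
  edge is satisfied with probability at least
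  $1/(|\Lambda_a||\Lambda_b|) \ge 1/(4t^2)$.  Hence at most a fraction
  $4t^2\gamma = 1/4$ of the edges are light and consistent.

  It follows that with probability at least $1/4$ the edge $(a,b)$ is
  light and not consistent.  For such an edge, a uniformly random $F$
  contains $\Lambda_b$ and avoids $\pi_{ab}(\Lambda_a)$ with
  probability at least $2^{-4t}$, and then $X \cap e_{a,b,F} =
  \emptyset$.  The total probability is at least $2^{-4t-2}$, as
  required.
\end{proof}

\end{document}
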